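\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\QED}{\mbox{}\hfill\rule{5.6pt}{6pt}\medskip\par}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\pc}{\mathfrak{p}_c}

\title{On the slow relaxation of two classical particles\\ in a vibrating environment: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two particles that share a potential well in a vibrating medium lose their energy very slowly.
Goudon, Marcos, Oudeville and Rota Nodari recently proved that, for small symmetric data in dimension one and a large wave speed $c$, the relative motion is bounded by $K/\sqrt{1+t/c}$.

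We give a short, self-contained proof. Gr\"onwall's lemma, run backward in time, disposes of the memory, and adding one quartic polynomial to the energy produces a strict Lyapunov function. The argument also gives a matching lower bound, and it works in any space dimension.
\end{abstract}

\vspace*{.5cm}
{\small
\noindent{\bf Keywords.} Particle--field systems. Equations with memory. Lyapunov functions.\\[.4cm]
\noindent{\bf Math.~Subject Classification.} 82C22, 45J05, 34D20}

\section{Introduction}

A body moving through a medium slows down, and the medium carries away the energy it loses. L.~Bruneau \& S.~De Bi\`evre \cite{BdB} proposed a Hamiltonian description of this effect, in which each point $x\in\R^d$ carries a membrane vibrating in a transverse variable $z\in\R^n$. For $P$ particles with positions $q_1,\dots,q_P$, the equations are
\begin{subequations}\label{model}
\begin{align}
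&\ddot q_i(t)=-\iint_{\R^d\times\R^n}\sigma_1(q_i(t)-y)\,\sigma_2(z)\,\nabla_y\psi(t,y,z)\ud y\ud z,\label{part}\\
&\frac1{c^2}\partial^2_{tt}\psi-\Delta_z\psi=-\sigma_2(z)\sum_{j=1}^P\sigma_1(x-q_j(t)),\label{wave}
\end{align}
\end{subequations}
where $\sigma_1,\sigma_2$ are form functions and $c$ is the wave speed.

When $n=3$ and $c$ is large, a single particle stops exponentially fast \cite{BdB}. Several particles may instead keep oscillating in a common well, as the simulations of \cite{GV} show. Vavasseur \cite{Va} proved, under a non-vanishing condition on $\widehat\sigma_2$, that the velocities still tend to $0$ along bounded trajectories. A rate was obtained by Goudon, Marcos, Oudeville and Rota Nodari \cite{GMOR} for two particles at positions $\pm q(t)$, with velocities $\pm p(t)$, in a medium initially at rest. The pair $(q,p)$ then solves a closed equation with memory, written as \eqref{red} below.

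\begin{theo}[{\cite[Theorem 5.1]{GMOR}}]\label{old}
Let $n=3$ and $d=1$. For some $\delta_0,c_0>0$ the following holds. Whenever $c\ge c_0$ and $|(q_0,p_0)|\le\delta_0$, there is $K>0$ such that the solution of \eqref{red} obeys $|(q,p)(t)|\le K/\sqrt{1+t/c}$ for all $t\geq0$.
\end{theo}

The proof in \cite{GMOR}, the only one we know of, passes to nonlinear energy--angle variables. It compares the energy with its supremum over the memory window, bounds the angular speed, and locates the times at which the damping vanishes. It then sums the dissipation between these times, once to obtain stability and once more to obtain decay. We replace all of this by two observations.
\begin{itemize}
\item Whatever the past, the force is $O(|q(t)|)$. Hence Gr\"onwall's lemma can be run \emph{backward}, and the recent past is controlled by the present state.
\item Subtracting a multiple of $qp(p^2-\omega^2q^2)$ from the energy, where $\omega$ is the frequency of small oscillations, gives a function $L$ with $-\dot L$ comparable to $L^2/c$ \emph{at every instant}. This yields stability and decay together.
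\end{itemize}

Several ingredients are borrowed. Expanding the memory to extract a friction term is the method of \cite{BdB}. For the present equation, the energy, the approximation by a Li\'enard equation and the bound on the force are all in \cite{GMOR}, where that bound serves to estimate a remainder. The quartic correction is the classical Poincar\'e--Lyapunov device for a weak focus; see \cite[Section~3.4]{GH} for its normal form version. Modified energies are used to find algebraic rates for damped oscillators in \cite{Ha,AH}, and the decay for the Li\'enard equation with quadratic damping coefficient is studied in \cite{KN}. No result of these works is used in the proofs.

Section~\ref{prelim} sets up the equation and computes its kernel. In Section~\ref{two} we prove Theorem~\ref{old} in a sharper, two-sided form (Theorem~\ref{main}). Appendix~\ref{app}, which is not needed for that proof, removes the restriction $d=1$.

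\section{Reduction of the model and preliminary facts}\label{prelim}

We take $n=3$ and make the following assumptions.
\begin{itemize}
\item[h1)] $\sigma_1\in C_c^\infty(\R^d)$ is real, radial and not identically zero.
\item[h2)] $\sigma_2\in C^\infty_c(\R^3)$ is non negative, radial, supported in $B(0,R_2)$ and not identically zero.
\end{itemize}
In \cite{GMOR} the coupling is tacitly nonzero, and $\sigma_1$ is in addition non negative and radially non increasing, which we do not need. Set $\Sigma_j=\sigma_j*\sigma_j$ and, with $\widehat f(\xi)=\int f(z)e^{-iz\cdot\xi}\ud z$,
\[
\pc(s)=\int_{\R^3}\frac{c\sin(cs|\xi|)}{|\xi|}\,|\widehat\sigma_2(\xi)|^2\frac{\mathrm d\xi}{(2\pi)^3}.
\]
When $\psi$ and $\partial_t\psi$ vanish at $t=0$, Duhamel's formula for \eqref{wave} turns \eqref{part} into
\[
\ddot q_i(t)=\sum_{j=1}^P\int_0^t\pc(s)\,\nabla\Sigma_1\big(q_i(t)-q_j(t-s)\big)\ud s .
\]
Since $\pc$ is bounded and $\nabla\Sigma_1$ is globally Lipschitz, Picard iteration gives a unique global $C^2$ solution. Since $\nabla\Sigma_1$ is odd, two particles with opposite initial data $\pm(q_0,p_0)$ remain at opposite positions $\pm q(t)$, where $(q,p)(0)=(q_0,p_0)$ and
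\begin{equation}\label{red}
\dot q=p,\qquad
\dot p(t)=\int_0^t\pc(s)\Big(\nabla\Sigma_1\big(q(t)-q(t-s)\big)+\nabla\Sigma_1\big(q(t)+q(t-s)\big)\Big)\ud s.
\end{equation}
This is the equation to which Theorem~\ref{old} refers. What we need about its kernel follows from a form of Kirchhoff's formula.

\begin{lemma}\label{kernel}
On $[0,\infty)$, the kernel $\pc$ is non negative and supported in $[0,2R_2/c]$. There are constants $\kappa,\gamma,\mu>0$, independent of $c$, such that
\[
\int_0^\infty\pc(s)\ud s=\kappa,\qquad \int_0^\infty s\,\pc(s)\ud s=\frac\gamma c,\qquad \int_0^\infty s^2\,\pc(s)\ud s=\frac\mu{c^2}.
\]
\end{lemma}

\noindent{\bf Proof.}
The function $\Sigma_2$ is radial, with Fourier transform $|\widehat\sigma_2|^2$; write $\Sigma_2(\rho)$ for its value on the sphere $|z|=\rho$. The mean of $e^{iz\cdot\xi}$ over that sphere is $\sin(\rho|\xi|)/(\rho|\xi|)$. Averaging the Fourier inversion formula over $|z|=cs$ therefore gives $\pc(s)=c^2s\,\Sigma_2(cs)$. Now $\Sigma_2$ is continuous, non negative, positive at $0$ and zero for $\rho\geq 2R_2$, and the $j$th moment of $\pc$ equals $c^{-j}\int_0^\infty\rho^{j+1}\Sigma_2(\rho)\ud\rho$.
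\QED

Let now $d=1$. The function $\Sigma_1$ is even, its derivatives are bounded, and
\[
\alpha:=-\Sigma_1''(0)=\|\sigma_1'\|_{L^2}^2>0,\qquad \eta:=\Sigma_1^{(4)}(0)=\|\sigma_1''\|_{L^2}^2>0 .
\]
By Taylor's formula, uniformly for $x\in\R$,
\begin{equation}\label{taylor}
\begin{gathered}
\Sigma_1(x)=\Sigma_1(0)-\frac\alpha2x^2+O(x^4),\qquad \Sigma_1'(x)=-\alpha x+O(|x|^3),\\
\Sigma_1''(x)=-\alpha+\frac\eta2x^2+O(x^4).
\end{gathered}
\end{equation}

\section{The relaxation of two particles}\label{two}

\begin{theo}\label{main}
Let $n=3$, $d=1$, and assume h1), h2). There exist $\delta_0\in(0,1]$, $c_0>0$ and $K>0$, depending only on $\sigma_1,\sigma_2$, such that for $c\ge c_0$ and $\varepsilon:=|(q_0,p_0)|\le\delta_0$, the solution of \eqref{red} satisfies, for all $t\geq0$,
\[
\frac{K^{-1}\varepsilon}{\sqrt{1+\varepsilon^2t/c}}\le|(q,p)(t)|\le\frac{K\varepsilon}{\sqrt{1+\varepsilon^2t/c}}\le\frac{K}{\sqrt{1+t/c}} .
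\]
\end{theo}

\noindent{\bf Proof.}
The last inequality holds because $\varepsilon\le1$, and for $\varepsilon=0$ the solution is zero. So let $0<\varepsilon\leq1$ and $c\ge\max(1,2R_2)$; then $\pc$ is supported in $[0,1]$. We write $A\asymp B$ when $A/B$ lies between two positive constants. These constants, and those in $O(\cdot)$, depend only on $\sigma_1,\sigma_2$. Set
\[
\omega^2=2\kappa\alpha,\qquad r=\sqrt{p^2+\omega^2q^2}\asymp|(q,p)| .
\]

\noindent{\it Step 1. The present controls the recent past.}
As $\Sigma_1'$ is odd,
\[
|\Sigma_1'(a-b)+\Sigma_1'(a+b)|=|\Sigma_1'(b+a)-\Sigma_1'(b-a)|\le2\|\Sigma_1''\|_{L^\infty}|a|
\]
for all $a,b$. Thus \eqref{red} gives $|\dot p|\le2\kappa\|\Sigma_1''\|_{L^\infty}|q|$ at all times, and $\ddt r^2=2p(\dot p+\omega^2q)=O(r^2)$. By Gr\"onwall's lemma, applied in both directions of time, $r$ never vanishes and
\begin{equation}\label{past}
r(t')\asymp r(t)\qquad\text{for all } t,t'\ge0 \text{ with } |t-t'|\le1 .
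\end{equation}

\noindent{\it Step 2. Removing the memory.}
Fix $t\ge1$, and let $q,p,r$ without argument denote the values at time $t$. Then
\[
\dot p(t)=\int_0^1\pc(s)g(s)\ud s,\qquad g(s)=\Sigma_1'\big(q-q(t-s)\big)+\Sigma_1'\big(q+q(t-s)\big),
\]
and $g(0)=\Sigma_1'(2q)$. For $0\le s\le1$, \eqref{taylor} and \eqref{past} give
\begin{align*}
g'(s)&=\Big(\Sigma_1''\big(q-q(t-s)\big)-\Sigma_1''\big(q+q(t-s)\big)\Big)\,p(t-s)\\
&=-2\eta\,q\,q(t-s)\,p(t-s)+O(r^5)\\
&=-2\eta\,q^2p+O(sr^3+r^5).
\end{align*}
The last line holds because, by Step 1, the derivative $p^2+q\dot p$ of the product $qp$ is $O(r(t)^2)$ throughout $[t-1,t]$. Hence $g(s)=\Sigma_1'(2q)-2\eta s\,q^2p+O(s^2r^3+sr^5)$. Integrating against $\pc$ with Lemma~\ref{kernel}, we get
\begin{equation}\label{local}
\dot p=\kappa\Sigma_1'(2q)-\frac{2\eta\gamma}{c}\,q^2p+O\Big(\frac{r^3}{c^2}+\frac{r^5}{c}\Big)\qquad\text{for }t\ge1 .
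\end{equation}

\noindent{\it Step 3. A strict Lyapunov function.}
Define
\[
E=\frac{p^2}2+\frac\kappa2\big(\Sigma_1(0)-\Sigma_1(2q)\big),\qquad N=qp\,(p^2-\omega^2q^2).
\]
Consider a time $t\ge1$ at which $r\le1$. By \eqref{taylor} and \eqref{local} we have $\dot p=-\omega^2q+O(r^3)$, and
\begin{align*}
\dot E&=p\big(\dot p-\kappa\Sigma_1'(2q)\big)=-\frac{2\eta\gamma}{c}\,q^2p^2+O\Big(\frac{r^4}{c^2}+\frac{r^6}{c}\Big),\\
\dot N&=(p^2-\omega^2q^2)^2-4\omega^2q^2p^2+O(r^6)=r^4-8\omega^2q^2p^2+O(r^6).
\end{align*}
Put $\lambda=\eta\gamma/(4\omega^2)>0$ and $L=E-\frac\lambda cN$. The terms in $q^2p^2$ cancel in $\dot L$, while $E=r^2/2+O(r^4)$ by \eqref{taylor} and $N=O(r^4)$. Therefore
\[
L=\frac{r^2}{2}\big(1+O(r^2)\big),\qquad \dot L=-\frac\lambda c\,r^4\Big(1+O\Big(\frac1c+r^2\Big)\Big).
\]
We can thus fix $\delta\in(0,1]$ and $c_0\ge\max(1,2R_2)$, depending only on $\sigma_1,\sigma_2$, such that for $c\ge c_0$,
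\begin{equation}\label{lyap}
\frac{r^2}4\le L\le r^2\quad\text{and}\quad\frac{\lambda}{2c}\,r^4\le-\dot L\le\frac{3\lambda}{c}\,r^4\qquad\text{whenever } t\ge1 \text{ and } r(t)\le\delta .
\end{equation}

\noindent{\it Step 4. Conclusion.}
By \eqref{past}, $r(1)\asymp\varepsilon$, so we can fix $\delta_0\in(0,1]$ such that $\varepsilon\le\delta_0$ implies $r(1)<\delta/2$. If there were a first time $T>1$ with $r(T)=\delta$, then $L$ would decrease on $[1,T]$, giving the contradiction
\[
\delta^2\le4L(T)\le4L(1)\le4r(1)^2<\delta^2 .
\]
So \eqref{lyap} holds for all $t\ge1$, and it shows that $\ddt(1/L)=-\dot L/L^2\asymp1/c$. Since $L(1)\asymp\varepsilon^2$ and $1/c\le1\le1/\varepsilon^2$, integration gives
\[
\frac1{r(t)^2}\asymp\frac1{L(t)}\asymp\frac1{L(1)}+\frac{t-1}c\asymp\frac1{\varepsilon^2}+\frac tc\qquad\text{for }t\ge1 .
\]
For $0\le t\le1$, the two outer terms are comparable by \eqref{past}. This proves the theorem.
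\QED

\begin{rmk}
The choice of $N$ has a simple explanation. Along the harmonic motion $\omega q=r\cos\theta$, $p=r\sin\theta$, $\dot\theta=-\omega$, the dissipation is proportional to $8\omega^2q^2p^2=r^4(1-\cos4\theta)$. Its oscillating part is cancelled by the derivative $r^4\cos4\theta$ of $N=-r^4\sin(4\theta)/(4\omega)$. Thus $N$ performs the averaging over the angle, and the angle itself never has to be estimated.
\end{rmk}

\appendix

\section{The case of higher space dimensions}\label{app}

The proof uses no angle variable, so it is not tied to a two-dimensional phase space.

\begin{proposition}
Theorem~\ref{main} holds for every $d\ge1$.
\end{proposition}

\noindent{\bf Proof.}
Since $\Sigma_1$ is radial, its Taylor polynomial of degree $5$ at the origin is $\Sigma_1(0)-\frac\alpha2|x|^2+\frac\eta{24}|x|^4$, with $\alpha=\|\partial_1\sigma_1\|_{L^2}^2>0$ and $\eta=\|\partial_1^2\sigma_1\|_{L^2}^2>0$. The first two expansions in \eqref{taylor} keep their form, and the third becomes
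\[
D^2\Sigma_1(x)=-\alpha\,\mathbb I+\frac\eta6\big(|x|^2\,\mathbb I+2x\otimes x\big)+O(|x|^4).
\]
Set $\omega^2=2\kappa\alpha$ and $r^2=|p|^2+\omega^2|q|^2$. Step 1 is unchanged. In Step 2, writing $(\tilde q,\tilde p)=(q,p)(t-s)=(q,p)+O(sr)$, we find
\begin{align*}
g'(s)&=-\frac{2\eta}3\big((q\cdot\tilde q)\,\tilde p+(\tilde q\cdot\tilde p)\,q+(q\cdot\tilde p)\,\tilde q\big)+O(r^5)\\
&=-\frac{2\eta}3\big(|q|^2p+2(q\cdot p)\,q\big)+O(sr^3+r^5).
\end{align*}
So \eqref{local} holds with $\nabla\Sigma_1$ in place of $\Sigma_1'$ and $\frac13\big(|q|^2p+2(q\cdot p)q\big)$ in place of $q^2p$. In Step 3, keep $E$ and take $N=(q\cdot p)(|p|^2-\omega^2|q|^2)$. For $t\geq1$ and $r\leq1$,
\begin{align*}
\dot E&=-\frac{2\eta\gamma}{3c}\big(|q|^2|p|^2+2(q\cdot p)^2\big)+O\Big(\frac{r^4}{c^2}+\frac{r^6}c\Big),\\
\dot N&=r^4-4\omega^2\big(|q|^2|p|^2+(q\cdot p)^2\big)+O(r^6).
\end{align*}
With $\lambda=\eta\gamma/(6\omega^2)$, the function $L=E-\frac\lambda cN=\frac{r^2}{2}+O(r^4)$ satisfies
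\[
\dot L=-\frac\lambda c\big(r^4+4\omega^2(q\cdot p)^2\big)+O\Big(\frac{r^4}{c^2}+\frac{r^6}c\Big).
\]
As $0\le4\omega^2(q\cdot p)^2\le r^4$, we obtain \eqref{lyap} again, and Step 4 applies as it stands.
\QED

\end{document}
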